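# Divisibility of the stable Miller–Morita–Mumford classes via finite group actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galatius, Madsen and Tillmann found the largest integer dividing each class $\kappa_j$ in the stable cohomology of the mapping class group modulo torsion. We give a short proof of their theorem that uses neither infinite loop spaces nor the Madsen–Weiss theorem. The upper bound comes from restriction to cyclic subgroups, and the last factor of 2 from an action of the quaternion group.

**Keywords.** Mapping class group, kappa classes, finite group actions.

**MR classification.** 57R20, 57M60.

## 1. Introduction and results

Write $\Gamma_{g,b}$ for the mapping class group of an oriented surface of genus $g$ with $b$ boundary circles. Put $\Gamma_g=\Gamma_{g,0}$ and $\Gamma_\infty=\operatorname{colim}_g\Gamma_{g,2}$. Cohomology has integer coefficients unless others are shown, and $H^*_{free}$ denotes its quotient by torsion.

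For a smooth bundle $\pi:E\to X$ of closed oriented surfaces, let $e\in H^2(E)$ be the Euler class of the vertical tangent bundle. The classes of Mumford [Mu], Miller [Mi] and Morita [Mo] are
$$\kappa_j=\pi_!(e^{j+1})\in H^{2j}(X).$$
For $j\ge1$ they give stable classes $\kappa_j\in H^{2j}(B\Gamma_\infty)$. We index the Bernoulli numbers by
$$\frac{z}{1-\exp(-z)}=1+\frac z2+\sum_{i\ge1}(-1)^{i-1}B_i\,\frac{z^{2i}}{(2i)!},$$
and write $\operatorname{den}$ for the denominator of a fraction in lowest terms. Our purpose is to reprove the following two results.

**Theorem 1.1 ([GMT]).** *The largest integer $D_j$ dividing $\kappa_j$ in $H^{2j}_{free}(B\Gamma_\infty)$ is given, for all $i\ge1$, by*
$$D_{2i}=2,\qquad D_{2i-1}=\operatorname{den}\Big(\frac{B_i}{2i}\Big).$$

Let $d_j$ denote the asserted value of $D_j$. By von Staudt's theorems [MSt, Appendix B], its $p$-adic valuations are
$$\nu_p(d_j)=\begin{cases}1+\nu_p(j+1)&\text{if }p-1\text{ divides }j+1,\\ 0&\text{otherwise.}\end{cases}\tag{1.1}$$

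**Theorem 1.2 ([GMT], conjectured by Akita).** *For $j\ge 1$ and $p$ prime, $\kappa_j$ is zero in $H^{2j}(B\Gamma_\infty;\mathbb F_p)$ precisely when $p-1$ divides $j+1$.*

The difficulty lies in the upper bound on $D_j$. In [GMT] it is first obtained up to a factor of 2, from Tillmann's infinite loop space structure [T], the $p$-complete splitting of [MT] and Segal's splitting of $\Omega^\infty S^\infty\mathbb{CP}^\infty$. That factor is then removed using a strengthening of [MT], the Madsen–Weiss theorem [MW], and Galatius's calculation of the mod 2 homology of $\Omega^\infty\mathbb{CP}^\infty_{-1}$ [G].

We use none of these results. A relation that holds modulo torsion becomes exact after multiplication by one fixed integer, and it can then be tested on cyclic subgroups of much larger order. This gives the upper bound up to the same factor of 2. The following statement, in which $C_q$ is the group of $q$-th roots of unity, removes that factor.

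**Theorem 1.3.** *Let $q\ge8$ be a power of 2. Let $C_q$ act by $(x,y)\mapsto(x,\zeta y)$ on the compact Riemann surface of $y^q=x^3-1$, which has genus $q-1$. For odd $j$, the image of*
$$H^{2j}(B\Gamma_{q-1})\longrightarrow H^{2j}(BC_q)\cong\mathbb Z/q$$
*consists of even elements.*

The reason is that the involution in $C_q$ is also the centre of a quaternion subgroup of $\Gamma_{q-1}$.

Much of the remaining material is known, and we include its short proofs. The lower bound is argued as in [GMT], from the Riemann–Roch relation of [Mu], [Mo] and a Steenrod operation argument credited there to Rognes. Our cyclic covers are those of [MT] and [GMT, §5.1]. Their kappa classes are given by a formula of Kawazumi and Uemura [KU], which we prove by localisation, as in [RW, §4]. Cyclic actions were used in [AKU] to prove the algebraic independence of the stable classes, and quaternion actions appear for a different purpose in [E].

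Our contribution is the direct deduction of the upper bound in Section 4, together with Theorem 1.3, which we have not seen elsewhere. We do not treat the separate result of [GMT] on the Hopf algebra structure of $H^*_{free}(B\Gamma_\infty)$.

## 2. Conventions and earlier results

### 2.1. Bundles and group actions

For $g\ge2$, the space $B\Gamma_g$ classifies oriented bundles whose fibre is the closed surface $F_g$ [EE]. An orientation preserving action of a finite group $G$ on $F_g$ gives a homomorphism $G\to\Gamma_g$. The induced map $BG\to B\Gamma_g$ classifies the bundle $EG\times_GF_g\to BG$. We call pullback along this map *restriction to $G$*. Conjugate homomorphisms induce the same restriction.

If $v\in H^2(BC_q)$ is the first Chern class of a faithful character, then $H^*(BC_q)=\mathbb Z[v]/(qv)$.

### 2.2. The results we quote

Besides standard algebraic topology, we need two facts about mapping class groups. The first is the stability theorem of Harer and Ivanov. The compatibility with $\kappa_j$ is in [Mi], [Mo].

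**Theorem 2.1 ([H], [I]; see [W]).** *Fix $j\ge1$. For all sufficiently large $g$, the maps $\Gamma_\infty\leftarrow\Gamma_{g,2}\to\Gamma_g$ induce isomorphisms*
$$H^{2j}(B\Gamma_\infty;R)\cong H^{2j}(B\Gamma_g;R)$$
*for every coefficient ring $R$, and the classes $\kappa_j$ correspond.*

**Theorem 2.2 (see [Ms], [RW, §2]).** *For $g\ge 2$, $B\Gamma_g$ has a CW model with finitely many cells in each dimension.*

## 3. Calculations of kappa classes

### 3.1. The Thom class of the normal bundle

**Proposition 3.1.** *Let $\pi:E\to X$ be a bundle of closed oriented surfaces over a finite complex.*

*(a) If $p-1$ divides $j+1$, then $\kappa_j=0$ in $H^{2j}(X;\mathbb F_p)$.*

*(b) The class $(B_i/2i)\,\kappa_{2i-1}$ lies in the lattice $H^{4i-2}_{free}(X)\subset H^{4i-2}(X;\mathbb Q)$.*

*Proof.* Regard the vertical tangent bundle $T$ as a complex line bundle, and embed $E$ fibrewise in $X\times\mathbb R^{2n+2}$. For large $n$, the fibrewise normal bundle $N$ has a complex structure for which $N\oplus T$ is a trivial complex bundle. Let $U\in\tilde H^{2n}(\operatorname{Th}N)$ be the Thom class, and let
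$$c:S^{2n+2}\wedge X_+\longrightarrow\operatorname{Th}N$$
be the Pontryagin–Thom collapse. Then $c^*(xU)$ is the $(2n+2)$-fold suspension of $\pi_!(x)$, for every $x\in H^*(E)$.

(a) Let $P$ be the total Steenrod power, or the total square if $p=2$. It multiplies the Thom class of a complex line bundle by $1+c_1^{p-1}$. Since $N\oplus T$ is trivial, the Cartan formula gives $PU=(1+e^{p-1})^{-1}U$. Now $c^*U=0$, because $H^{-2}(X)=0$. Hence $c^*PU=0$, that is,
$$0=\pi_!\big((1+e^{p-1})^{-1}\big)=\sum_{r\ge1}(-1)^r\kappa_{r(p-1)-1}\quad\text{in }H^*(X;\mathbb F_p).$$
The terms have different degrees, so each vanishes.

(b) The $K$-theory Thom class $U^K$ of $N$ satisfies $\operatorname{ch}U^K=\operatorname{td}(N)^{-1}U=\operatorname{td}(T)\,U$; see [K, V.4]. By Bott periodicity, $c^*U^K$ corresponds to an element $\xi\in K(X)$ with
$$\operatorname{ch}\xi=\pi_!\Big(\frac{e}{1-\exp(-e)}\Big).$$
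In degree $4i-2$ this gives
$$(2i-1)!\,\operatorname{ch}_{2i-1}\xi=(-1)^{i-1}\frac{B_i}{2i}\,\kappa_{2i-1}.$$
The left side is a Newton polynomial in the Chern classes of $\xi$, so it is integral. $\square$

### 3.2. Cyclic covers of the sphere

For coprime integers $q,k\ge2$, let $\Sigma(q,k)$ be the compact Riemann surface of
$$y^q=x^k-1,$$
with $\zeta\in C_q$ acting by $(x,y)\mapsto(x,\zeta y)$. The quotient map is $x:\Sigma(q,k)\to\mathbb{CP}^1$. It is totally ramified over the $k$-th roots of unity and over $\infty$, and unramified elsewhere. So $C_q$ has $k+1$ fixed points and acts freely on their complement. By the Riemann–Hurwitz formula the genus is $(q-1)(k-1)/2$.

Let $\chi$ be the character by which $C_q$ acts on the tangent line at infinity. The function $y$ has a pole of order $k$ there, so $\chi(\zeta)^{-k}=\zeta$. In particular $\chi$ is faithful. At each of the other $k$ fixed points $y$ is a local coordinate, so the tangent character is $\zeta\mapsto\zeta$, which is $\chi^{-k}$. Put $v=c_1(\chi)$.

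**Proposition 3.2 (cf. [KU]).** *For $j\ge1$, the bundle $EC_q\times_{C_q}\Sigma(q,k)\to BC_q$ has*
$$\kappa_j=\big(1-(-k)^{j+1}\big)\,v^j.$$

*Proof.* Write $G=C_q$ and $\Sigma=\Sigma(q,k)$. Let $S$ be the fixed set, and let $H^*_G$ denote Borel cohomology. For $s\in S$, let $e_s\in H^2(BG)$ be the Euler class of $T_s\Sigma$, and let $[s]\in H^2_G(\Sigma)$ be the image of the Thom class in $H^2_G(\Sigma,\Sigma-s)$. The class $[s]$ restricts to $e_s$ at $s$ and to zero at the other fixed points. Moreover $\pi_!(z\,[s])=z|_s$ for all $z\in H^*_G(\Sigma)$.

The action on $\Sigma-S$ is free with quotient a punctured sphere, so $H^2_G(\Sigma-S)=0$. The exact sequence of the pair $(\Sigma,\Sigma-S)$ and the Thom isomorphism therefore give
$$e=\sum_{s\in S}a_s[s],\qquad a_s\in\mathbb Z.$$
Restricting to $s$ shows that $a_se_s=e_s$. Hence
$$\kappa_j=\sum_sa_s\,\pi_!(e^j[s])=\sum_sa_se_s^j=\sum_se_s^j=v^j+k(-kv)^j.\qquad\square$$

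## 4. Proof of Theorems 1.1 and 1.2

Fix $j\ge1$.

### 4.1. The lower bound

By Theorems 2.1 and 2.2, we may compute $H^{2j}(B\Gamma_\infty;R)$ on the finite $(2j+1)$-skeleton of $B\Gamma_g$, for some large $g$. So Proposition 3.1 applies to the stable classes.

If $j$ is even, part (a) with $p=2$ shows that $\kappa_j$ is twice an integral class. If $j=2i-1$, write $B_i/2i=a/d_j$ with $a$ prime to $d_j$. By part (b), $d_j$ divides $a\kappa_j$ modulo torsion, and therefore divides $\kappa_j$ modulo torsion. In both cases $d_j$ divides $\kappa_j$ in $H^{2j}_{free}(B\Gamma_\infty)$.

### 4.2. The upper bound

Suppose that $D\ge1$ divides $\kappa_j$ modulo torsion. We must show that $D$ divides $d_j$. By assumption there are a class $\tau\in H^{2j}(B\Gamma_\infty)$ and an integer $M\ge1$ with
$$M\kappa_j=MD\,\tau.\tag{4.1}$$
By Theorem 2.1, this relation holds in $H^{2j}(B\Gamma_g)$ for all large $g$, with the same $M$.

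Fix a prime $p$ and an integer $k\ge2$ prime to $p$. Put $A=1-(-k)^{j+1}$, which is non-zero. Choose $q=p^n\ge 8$ so large that $n>\nu_p(MA)$ and the genus of $\Sigma(q,k)$ is in the stable range. The restriction of $\tau$ to $C_q$ is $b\,v^j$ for some integer $b$. By Proposition 3.2, the relation (4.1) restricts to
$$MA\equiv MDb\pmod{p^n}.$$
Since $\nu_p(MA)<n$, the two sides have the same valuation. Thus
$$\nu_p(D)+\nu_p(b)=\nu_p(A).\tag{4.2}$$

*Suppose $p$ is odd.* Choose $k$ so that $-k$ generates $(\mathbb Z/p^2)^\times$, and hence generates $(\mathbb Z/p^r)^\times$ for all $r\ge1$. Then $p^r$ divides $A$ exactly when $(p-1)p^{r-1}$ divides $j+1$. So $\nu_p(A)=\nu_p(d_j)$ by (1.1), and (4.2) gives $\nu_p(D)\le\nu_p(d_j)$.

*Suppose $p=2$ and $j$ is even.* Take $k=5$. Then $A=1+5^{j+1}\equiv2\pmod4$, so $\nu_2(D)\le1=\nu_2(d_j)$.

### 4.3. The prime 2 for odd $j$

In the remaining case take $k=3$. Since $\nu_2(9^r-1)=3+\nu_2(r)$ for $r\geq 1$, we have
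$$\nu_2(A)=\nu_2\big(9^{(j+1)/2}-1\big)=2+\nu_2(j+1).$$
By Theorem 1.3, proved below, $b$ is even. Hence (4.2) gives
$$\nu_2(D)\le1+\nu_2(j+1)=\nu_2(d_j).$$
So $D$ divides $d_j$. Together with Section 4.1, this proves Theorem 1.1. $\square$

*Proof of Theorem 1.2.* If $p-1$ divides $j+1$, apply Proposition 3.1(a) as in Section 4.1. Conversely, if $\kappa_j$ vanishes mod $p$, then it is $p$ times an integral class. So $p$ divides $d_j$ by the upper bound, and $p-1$ divides $j+1$ by (1.1). $\square$

## 5. Proof of Theorem 1.3

### 5.1. Involutions

We need the simplest case of Nielsen's classification of periodic maps.

**Lemma 5.1 ([N]).** *Two orientation preserving smooth involutions of $F_g$ with the same finite, non-zero number of fixed points are conjugate in $\Gamma_g$.*

*Proof.* The two quotient surfaces have the same genus, by the Riemann–Hurwitz formula. So we may regard the involutions as the deck transformations of two double covers of one oriented surface $Y$, branched over the same set $S$. These covers are classified by classes $\varphi,\varphi'\in H^1(Y-S;\mathbb F_2)$, both of which take the value 1 on a small loop around each point of $S$. Hence $\varphi'-\varphi$ comes from $H^1(Y;\mathbb F_2)$.

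Represent the Poincaré dual of this class by a loop $\gamma$ in $Y$ that is based at some $s\in S$ and avoids the rest of $S$. Dragging $s$ once around $\gamma$ gives an orientation preserving homeomorphism $f$ of $(Y,S)$. On $H_1(Y-S;\mathbb F_2)$ it acts by $z\mapsto z+(z\cdot\gamma)\,\delta$, where $\delta$ is the small loop around $s$. Therefore $f^*\varphi=\varphi'$. A lift of $f$ to the covers conjugates one involution to the other. $\square$

### 5.2. The quaternion group

Let $Q\subset SU(2)$ be the quaternion group of order 8. Its centre $\{\pm1\}$ is also its commutator subgroup.

**Lemma 5.2.** *If $q$ is a positive multiple of 8, then $Q$ acts on $F_{q-1}$, preserving orientation, so that $-1$ has exactly four fixed points.*

*Proof.* Let a cyclic subgroup $C_4\subset Q$ act faithfully on $S^2$ by rotations. The induced $Q$-surface $Q\times_{C_4}S^2$ consists of two spheres. The element $-1$ fixes the four poles, and $Q$ acts freely on their complement.

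Choose $q/8$ pairs of small discs, each pair having one disc on each sphere, such that all $Q$-translates of these discs are disjoint. Replace each translate of each pair by a tube, compatibly with the orientations. This produces $q$ tubes, which $Q$ permutes freely, so no fixed points are added. Two spheres joined by $q$ tubes form a connected surface of genus $q-1$. $\square$

**Lemma 5.3.** *For odd $j$, the restriction $H^{2j}(BQ)\to H^{2j}(B\{\pm1\})$ is zero.*

*Proof.* For $j=1$ we have $H^2(BQ)=\operatorname{Hom}(Q,S^1)$, and every character is trivial on the commutator $-1$.

Let $\epsilon\in H^4(BQ)$ be the Euler class of the representation $\mathbb C^2$. As $Q$ acts freely on $S^3$, the Gysin sequence contains
$$H^m(BQ)\xrightarrow{\ \epsilon\ }H^{m+4}(BQ)\longrightarrow H^{m+4}(S^3/Q)=0\qquad(m\ge0).$$
So for odd $j$ we have $H^{2j}(BQ)=\epsilon^{(j-1)/2}H^2(BQ)$, which restricts to zero. $\square$

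*Proof of Theorem 1.3.* The surface $\Sigma(q,3)$ has genus $q-1$, and the involution generating $C_2\subset C_q$ has four fixed points on it. By Lemmas 5.1 and 5.2, the homomorphism $C_2\to\Gamma_{q-1}$ is conjugate to a composite
$$\{\pm1\}\subset Q\longrightarrow\Gamma_{q-1}.$$
By Lemma 5.3, every class in $H^{2j}(B\Gamma_{q-1})$ therefore restricts to zero on $C_2$.

On the other hand, $\chi$ is faithful, so $v^j$ restricts to the non-zero element of $H^{2j}(BC_2)=\mathbb Z/2$. Hence if a class restricts to $b\,v^j$ on $C_q$, then $b$ is even. $\square$
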